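\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Nb}{\bar N}

\begin{document}

\begin{center}
{\bf\LARGE Exact Mass Sum Rules for\\[2mm] Natural Supersymmetry at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In natural supersymmetry with a light gravitino, a stop decays through a
Higgsino into a $b$ quark, a $Z$ boson and an invisible particle. We derive
three families of sum rules for the two visible momenta. For the on-shell
parton-level chain they are exact for every production mechanism, and they
remain exact after selection cuts. For a generic production distribution,
their restriction to any open region of phase space fixes all three masses.
The gravitino hypothesis can thus be tested with one decay chain, without
endpoints or missing momentum. We also show that the sum rules are complete,
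and that no sum rule for the $b$ quark alone survives the usual acceptance
cuts.
\end{abstract}

\section{Introduction}

The identification of a new-physics signal at the LHC requires the masses of
the particles involved. This is difficult when the decay chain is short and
ends in an invisible particle. The parent momentum is then unknown in each
event, its distribution depends on the model, and the detector covers only a
part of the phase space.

An example is the stop/Higgsino/gravitino system, which Asano, Kim, Kitano
and Shimizu proposed as the minimal model of natural
supersymmetry~\cite{Asano}. Its characteristic decay is
\begin{equation}
 \tilde t\to b\,\chi,\qquad \chi\to Z\,X,
 \label{chain}
\end{equation}
where $\chi$ is a Higgsino and $X$ is invisible. In Ref.~\cite{Asano} the
stop and Higgsino masses were extracted from endpoints of
$M_{T2}$~\cite{MT2}, with $m_X=0$ as an input. Whether the stop events can
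tell the gravitino from a massive Bino was left open.

Several methods give access to all three masses of a two-step chain (see
Ref.~\cite{review} for a review). Kinks and subsystem endpoints of
$M_{T2}$~\cite{kink,Burns}, and the solvability of the mass-shell
conditions~\cite{McElrath}, do so by locating kinematic boundaries. They
need both chains and the missing momentum. The missing momentum is also the
basis of the light-gravitino test of Ref.~\cite{Shirai}.

Closest to the present work are three methods which use the bulk of the
events from a single chain. Cheng and Gu~\cite{ChengGu} fit the ratio of the
transverse energies of two massless particles as a function of their
invariant mass. They found that the fit is biased when the first visible
particle is not much harder than the $p_T$ threshold. Agashe, Franceschini
and Kim~\cite{peak} combine two energy peaks with an invariant-mass edge. For
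a massive daughter such as the $Z$ the peak position is in general model
dependent, and an empirical template is used~\cite{massive}. Kawabata,
Shimizu, Sumino and Yokoya~\cite{weight} construct weight functions of the
energy of a massless daughter whose average vanishes for every parent
velocity. This property is exact, but only without cuts. The rejected events
have to be restored by simulation, which brings back a dependence on the
production model~\cite{weighttop}.

Cuts are a serious matter for the chain~(\ref{chain}). At the sample point of
Ref.~\cite{Asano} the $b$ quark has an energy of 31~GeV in the stop rest
frame, while the search requires $p_T>30$~GeV.

In this paper, we construct weight functions of the $b$ and $Z$ momenta whose
average vanishes for every stop momentum, and which can be confined to any
open region of phase space. They keep the exactness of Ref.~\cite{weight} in
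the presence of cuts and of the $Z$ mass, and they determine the full
spectrum, including $m_X$. The reason is that the visible distribution
depends on six variables while the unknown production distribution depends on
three. The former therefore obeys differential equations, and the masses
appear in their coefficients. The same mechanism underlies John's equation
for line integrals and the Darboux equation for circular means~\cite{John}.

Our results are analytic and hold for any spectrum. The sample point of
Ref.~\cite{Asano} has since been excluded by direct Higgsino
searches~\cite{limits}, and we use it only as an illustration.

\section{Kinematics of the stop decay chain}\label{sect:kin}

Let $P$, $p$ and $q$ be the momenta of the stop, the $b$ quark and the $Z$
boson, with $P^2=M^2$, $p^2=0$ and $q^2=m^2>0$. The $Z$ may be replaced by
the Higgs boson. We work at the parton level in the narrow-width
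approximation. As in Ref.~\cite{Asano}, the Higgsinos are treated as
degenerate, with mass $m_\chi$, and the soft particles from transitions among
them are neglected.

Both decays are isotropic. The stop is a scalar, so at fixed $P$ its decay is
also independent of the rest of the event. For the second step we use the
result of Ref.~\cite{Majorana}: at leading order, the decay of a
spin-$\frac12$ Majorana fermion into a Majorana fermion and a self-conjugate
boson, summed over final spins, is isotropic for any polarization of the
parent. This covers both the goldstino and the Bino.

The mass-shell conditions are
\begin{equation}
 P\cdot p=A,\qquad P\cdot q=B+t,\qquad t\equiv p\cdot q=\tfrac12(m_{bZ}^2-m^2),
 \label{shell}
\end{equation}
where $A=(M^2-m_\chi^2)/2$ and $B=(m_\chi^2+m^2-m_X^2)/2$. We parametrize the
spectrum by
\begin{equation}
 \alpha=\frac{m_\chi^2}{A^2},\qquad \beta=\frac BA,\qquad \gamma=\frac1A ,
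\end{equation}
and write $\lambda=\alpha+2\gamma=M^2/A^2$. The $b$ energy in the stop rest
frame is $\lambda^{-1/2}$. The masses are recovered from
\begin{equation}
 M^2=\frac{\lambda}{\gamma^2},\qquad m_\chi^2=\frac{\alpha}{\gamma^2},\qquad
 m_X^2=m^2+\frac{\alpha}{\gamma^2}-\frac{2\beta}{\gamma}.
 \label{masses}
\end{equation}

In the Higgsino rest frame the $b$ and $Z$ energies are $A/m_\chi$ and
$B/m_\chi$, and $t$ is linear in the cosine of their opening angle. At fixed
$P$ and $p$, the variable $t$ is therefore uniformly distributed between
\begin{equation}
 t_\pm=\frac{\beta\pm\sqrt{\beta^2-\alpha m^2}}{\alpha},\qquad 0<t_-<t_+ .
 \label{edges}
\end{equation}
The $m_{bZ}$ distribution does not depend on $\gamma$, and so it cannot
determine $m_X$.

Without cuts, the missing parameter could be obtained from a weight function
of the $b$ energy~\cite{weight}. This approach cannot be adapted to a finite
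acceptance, even if the weight is allowed to depend on the direction:
\begin{quote}\it
Let $w(p)$ be bounded and vanish outside a region $p_T>p_c>0$,
$|\eta|<\eta_c$. If its average over the stop decay is zero for every $P$,
then $w=0$ almost everywhere.
\end{quote}
The proof is in Appendix~\ref{app:one}. We are thus led to weights which
depend on both visible momenta.

\section{Sum rules at the LHC}

\subsection{Variables}

We trade $q$ for $t$ and the null vector
\begin{equation}
 n=\frac qt-\frac{m^2}{2t^2}\,p,\qquad n^2=0,\qquad n\cdot p=1 .
\end{equation}
The conditions~(\ref{shell}) become $P\cdot p=A$ and $P\cdot n=A\zeta(t)$. Here
and below,
\begin{equation}
 \zeta(t)=\gamma+\frac\beta t-\frac{m^2}{2t^2},\qquad
 \rho(t)=2\zeta-\lambda=-\alpha+\frac{2\beta}{t}-\frac{m^2}{t^2}.
 \label{zeta}
\end{equation}
The function $\rho$ vanishes at $t_\pm$ and is positive in between. The
derivative $\dot\zeta=(m^2-\beta t)/t^3$ vanishes only at the interior point
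$t_0=m^2/\beta$.

Complete $p,n$ to an oriented frame with two vectors $e_1,e_2$ orthogonal to
both, $e_i\cdot e_j=-\delta_{ij}$. We define first-order differential
operators by the chain rule and the table
\begin{equation}
\begin{array}{c|cccc}
       & p   & n   & e_j          & t\\ \hline
 H     & p   & -n  & 0            & 0\\
 N_i   & 0   & e_i & \delta_{ij}p & 0\\
 \Nb_i & e_i & 0   & \delta_{ij}n & 0
\end{array}
\label{table}
\end{equation}
They generate a boost and null rotations along the axes of the frame, and
they commute with overall Lorentz transformations. The operators $H$,
$N^2=\sum_iN_iN_i$, $\Nb^2$ and $N\cdot\Nb$ do not depend on the choice of
$e_i$, so they act on functions of $(p,n,t)$. The table gives
$N\cdot\Nb-\Nb\cdot N=2H$. We also define
\begin{equation}
 D=\dot\zeta^{-1}\partial_t,\qquad T=\zeta D-H,
\end{equation}
with $\partial_t$ taken at fixed $p$ and $n$. Note that $D\zeta=1$ and
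$D\rho=2$. In a product, each operator acts on everything to its right.

\subsection{Derivation of the sum rules}

Take any twice continuously differentiable function $g_0(p,n,t)$, put
$g=\dot\zeta^2g_0$, and define
\begin{align}
 W_1&=\dot\zeta\,\big[N^2-D\rho D\big]\,g,\nonumber\\
 W_2&=\dot\zeta\,\big[N\cdot\Nb-(T+1)\rho D\big]\,g,\label{weights}\\
 W_3&=\dot\zeta\,\big[\Nb^2-(T+1)\rho\,(T+2)\big]\,g.\nonumber
\end{align}
The factors of $\dot\zeta$ make the weights continuous at $t_0$. Our main
result is that {\it for every $g_0$ and every stop momentum $P$, the averages
over the decay chain satisfy}
\begin{equation}
 \av{W_1}=\av{W_2}=\av{W_3}=0 .
 \label{rules}
\end{equation}
The same then holds for any distribution of $P$.

To prove this, fix $P$ and set $x=P\cdot p/A$, $z=P\cdot n/A$ and
$y_i=P\cdot e_i/A$. The condition $P^2=M^2$ reads
$y^2\equiv y_1^2+y_2^2=2xz-\lambda$. The decay distribution is invariant under
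rotations in the stop rest frame, and the operators commute with these
rotations. We may therefore replace $g$ by its rotational average, which
depends only on $x$, $z$ and $t$. On such a function the
table~(\ref{table}) gives
\begin{gather}
 N_ig=y_ig_z,\qquad \Nb_ig=y_ig_x,\qquad Hg=xg_x-zg_z,\label{first}\\
 N^2g=y^2g_{zz}+2xg_z,\quad N\cdot\Nb g=y^2g_{xz}+2xg_x,\quad
 \Nb^2g=y^2g_{xx}+2zg_x,
\end{gather}
where the subscripts $x,z$ denote partial derivatives.

Physical decays lie on the curve $x=1$, $z=\zeta(t)$, on which $y^2=\rho$. The
total $t$ derivative along this curve is $\dot\zeta\,d$, with
$d=D+\partial_z$. For any function $F(x,z,t)$ we have, on the curve,
\begin{equation}
 (T+1)F=d(\zeta F)-F_x .
\end{equation}
Since $\partial_xT=(T-1)\partial_x$, it follows that
$\partial_x(T+2)g=d(\zeta g_x)-g_{xx}$ there. Substitution into
Eq.~(\ref{weights}) gives
\begin{align}
 W_1/\dot\zeta&=\rho\,(g_{zz}-D^2g)+2(g_z-Dg)
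   =d\big[\rho\,(g_z-Dg)\big],\nonumber\\
 W_2/\dot\zeta&=\rho g_{xz}+2g_x-d(\zeta\rho Dg)+\rho Dg_x
   =d\big[\rho\,(g_x-\zeta Dg)\big],\\
 W_3/\dot\zeta&=2\zeta g_x+\rho\,d(\zeta g_x)-d\big[\zeta\rho\,(T+2)g\big]
   =d\big[\rho\zeta\,\big(g_x-(T+2)g\big)\big].\nonumber
\end{align}
Each weight is thus the total $t$ derivative of the last bracket in its line,
and each bracket is continuously differentiable at $t_0$. Because $t$ is
uniformly distributed, $\av{W_a}$ is proportional to the difference of the
bracket between $t_+$ and $t_-$. The functions $Dg$ and $Tg$ are bounded on
the curve, and by Eq.~(\ref{first}) so are $\sqrt\rho\,g_x$ and
$\sqrt\rho\,g_z$. The brackets therefore vanish as $\rho\to0$, which proves
Eq.~(\ref{rules}).

\subsection{Selection cuts and combinatorial background}\label{sect:cuts}

The weights vanish outside the support of $g_0$. If this support lies in the
accepted region, the rejected events would have contributed nothing, and
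Eq.~(\ref{rules}) holds for the selected sample. A threshold on the $b$ jet,
for instance, is accommodated by a factor $(p_T-p_c)^3\theta(p_T-p_c)$ in
$g_0$.

The function $g_0$ may also depend on the other visible momenta $Y$ of the
event, which are held fixed in the derivatives. This is allowed because the
decay is independent of $Y$ at fixed $P$. The missing transverse momentum is
a function of $p$, $q$ and $Y$, so a cut on it is treated in the same way.

This freedom also removes wrong pairings. Suppose that both $b$ jets of a stop
pair are identified, and let $p'$ be the one which is not paired with the $Z$.
Choose $g_0$ to vanish unless $p'\cdot q>t_c$, where $t_c$ is any upper bound
on $t_+$, and sum the weights over both assignments. In the wrong assignment
$p'$ is the true partner of the $Z$, so $p'\cdot q\le t_+$ and the weight is
zero. Invariant-mass vetoes are a familiar tool~\cite{Rajaraman}. Here the
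veto introduces no bias.

Cuts on the leptons from $Z\to l^+l^-$ need more care, because their
acceptance depends on the unknown $Z$ polarization. We use the dual-basis
idea of angular analyses~\cite{moments}. Let $\hat l$ be the lepton direction
in the $Z$ rest frame. At fixed $P,p,q,Y$, its density with respect to
$d\Omega/4\pi$ is $\sum_{a=0}^8c_aS_a(\hat l)$. Here the $S_a$ are the real
spherical harmonics of degree at most two, and $S_0=c_0=1$. Let
$\epsilon(\hat l;p,q,Y)$ be the known detection efficiency, including cuts,
isolation and $b$ tagging, and define
\begin{equation}
 G_{ab}=\int\frac{d\Omega}{4\pi}\,\epsilon\,S_aS_b,\qquad
 R(\hat l)=\sum_b(G^{-1})_{0b}\,S_b(\hat l).
\end{equation}
The matrix $G$ is positive definite whenever a nonzero solid angle is
accepted, and we choose the support of $g_0$ so that $G^{-1}$ is bounded on
it. Then $\int\epsilon RS_a\,d\Omega/4\pi=\delta_{a0}$, so $\epsilon R$
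averages to one for any $c_a$. The sum of $RW_a$ over the detected events
therefore has zero expectation value for any polarization.

\subsection{Mass measurement}\label{sect:mass}

The weight $W_1$ involves only $\alpha$ and $\beta$. Once these are known, the
second sum rule is linear in $\gamma$, with
$W_2=W_2|_{\gamma=0}-\gamma\,\dot\zeta D\rho Dg$. Using $\av{W_1}=0$ we obtain
\begin{equation}
 \gamma=\frac{2}{M^2-m_\chi^2}
 =\frac{\av{W_2|_{\gamma=0}}}{\langle\dot\zeta N^2g\rangle},
 \label{ratio}
\end{equation}
and Eq.~(\ref{masses}) gives the three masses. We now show that the sum rules
have no false solutions.

For this purpose we need the distribution of the visible momenta. At fixed
$p$, choose a reference frame $(p,n_0,e_i)$ and write
$n=n_0+\xi_ie_i+\frac12\xi^2p$ with $\xi\in\mathbb R^2$. The $N_i$ translate
$\xi$, so $N^2$ is the Laplacian in $\xi$. The invariant measure on pairs
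$(p,n)$ is $d\nu=d^2\xi\,d^3p/2p^0$, and $d^3q/2q^0=\frac12t\,dt\,d^2\xi$. At
fixed $P$ the decay distribution is proportional to
\begin{equation}
 \frac{d^3p}{2p^0}\frac{d^3q}{2q^0}\,\delta(P\cdot p-A)\,\delta(P\cdot q-B-t)
 =\tfrac12\,d\nu\,dt\;\delta(P\cdot p-A)\,\delta(P\cdot n-A\zeta).
\end{equation}
The on-shell solutions of $P\cdot p=A$ are
$P(\xi')=A[\,n_0+\xi'_ie_i+\frac12(\xi'^2+\lambda)p\,]$, and the second delta
function imposes $|\xi'-\xi|^2=\rho$. Let $f(P)$ be the density of stops with
respect to $d^3P/2P^0$. The density of events with respect to $d\nu\,dt$ is
then, up to a constant, the circular mean
\begin{equation}
 \Phi(p,n,t)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,
 f\Big(P\big(\xi+\sqrt{\rho(t)}\,(\cos\phi,\sin\phi)\big)\Big).
 \label{mean}
\end{equation}

The operators in the table~(\ref{table}) are antisymmetric with respect to the
invariant measure on frames, and $D$ is antisymmetric with respect to
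$\dot\zeta\,dt$. The transpose of $T$ is thus $-(T+1)$. Integration by parts
turns the three sum rules into
\begin{equation}
 N^2\Phi=D\rho D\Phi,\qquad
 \Nb\cdot N\Phi=D\rho T\Phi,\qquad
 \Nb^2\Phi=(T-1)\rho T\Phi ,
 \label{pde}
\end{equation}
for $t\ne t_0$. We can now state the uniqueness result.
\begin{quote}\it
Let $U$ be an open region of visible phase space, with $t_-<t<t_+$, in which
\begin{equation}
 (N^2)^2\,\Phi\not\equiv0 .
 \label{cond}
\end{equation}
If the weights $W_1$ and $W_2$ built from a kinematically allowed trial
spectrum have zero average for all $g_0$ supported in $U$, then the trial
values of $M$, $m_\chi$ and $m_X$ are the true ones.
\end{quote}

We may assume that $f$ is smooth. Otherwise we average it over Lorentz
transformations near the identity, which commute with all the operators, and
shrink $U$ slightly. Denote trial quantities by primes and put $L=D\rho D$.
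The first of Eqs.~(\ref{pde}) gives $N^2\Phi=L\Phi=L'\Phi$ in $U$.

Suppose that $(\alpha',\beta')\ne(\alpha,\beta)$. We show in
Appendix~\ref{app:eigen} that $L$ and $L'$ then have no common eigenfunction
with the same nonzero eigenvalue. In particular, $L-L'$ is a nonzero
differential operator in $t$, of order at most two and with rational
coefficients. Choose a box $V\times I\subset U$, with $I$ an interval in $t$,
on which $(N^2)^2\Phi\neq0$. We take $I$ free of zeros of $\dot\zeta$,
$\dot\zeta'$, $\rho'$ and the leading coefficient of $L-L'$.

The functions $t\mapsto\Phi(p,n,t)$ with $(p,n)\in V$ are annihilated by
$L-L'$, so their complex span $\mathcal S$ has dimension at most two.
Derivatives with respect to $p$ and $n$ stay in $\mathcal S$. The equation
$L\Phi=N^2\Phi$ therefore shows that $L$ maps $\mathcal S$ to itself. Since
$L=L'$ on $\mathcal S$, all its eigenvalues there vanish, and hence $L^2=0$ on
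$\mathcal S$. This gives $(N^2)^2\Phi=L^2\Phi=0$, a contradiction.

Thus $\alpha'=\alpha$ and $\beta'=\beta$, so that $T'-T=(\gamma'-\gamma)D$.
Subtracting the two versions of the second of Eqs.~(\ref{pde}) gives
$(\gamma'-\gamma)N^2\Phi=0$. Hence $\gamma'=\gamma$, which completes the proof.
Since $N^2\Phi\not\equiv0$, the denominator of Eq.~(\ref{ratio}) is also
nonzero for a suitable $g_0$.

Some condition like (\ref{cond}) is unavoidable. If $f$ is constant on all the
momenta which feed $U$, then $\Phi$ is constant in $U$ whatever the masses
are. The condition holds in each of the following cases.
\begin{itemize}
\item The region $U$ is arbitrary, and $f\not\equiv0$ is real analytic and
 tends to zero at large momentum. Here $\Phi$ is analytic, so a failure of
 (\ref{cond}) would make it biharmonic on every $\xi$ plane. A biharmonic
 function which tends to zero at infinity vanishes, and this would force
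 $f=0$.
\item The region $U$ is arbitrary, and $f$ is a generic smooth function of
 compact support. The $f$ which violate (\ref{cond}) form a closed linear
 subspace. It is a proper subspace, because a function of the previous kind
 can be cut off far from the momenta which feed a given point of $U$. It is
 therefore nowhere dense.
\item The function $f$ is any smooth distribution, and $U$ contains a path at
 fixed $p$ and $t$ from a point with $\Phi\neq0$ to a point where $q^0$
 exceeds the collider energy. A biharmonic function is analytic in $\xi$, and
 cannot vanish near one end of such a path without vanishing at the other.
\end{itemize}
In the first two cases $U$ may be small and far from every endpoint.

\subsection{Completeness}

There are no further production-independent constraints on the distribution
of $p$ and $q$, in the following sense.
\begin{quote}\it
Let $\Phi\ge0$ be smooth and of compact support on the closed region
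$t_-\le t\le t_+$. If it obeys the three sum rules for all $g_0$, then it is
the distribution~(\ref{mean}) generated by the chain~(\ref{chain}) for a
unique production density $f\ge0$.
\end{quote}

By continuity, Eqs.~(\ref{pde}) hold at $t=t_+$. There $\rho=0$ and
$\zeta=\lambda/2$, and they reduce to
\begin{equation}
 N^2\Phi=2D\Phi,\qquad \Nb\cdot N\Phi=2T\Phi,\qquad \Nb^2\Phi=2\zeta T\Phi .
\end{equation}
For $J_i=\Nb_i-\zeta N_i$ we obtain
\begin{equation}
 J^2\Phi=\big[\Nb^2-2\zeta(\Nb\cdot N+H)+\zeta^2N^2\big]\Phi
 =2\zeta\,(\zeta D-H-T)\Phi=0 .
\end{equation}
The $J_i$ leave the on-shell vector $P=A(n+\lambda p/2)$ fixed. In its rest
frame they generate the rotations about the two axes perpendicular to the $b$
direction. Thus $J^2$ is a multiple of the Laplacian on the sphere of $b$
directions. A harmonic function on a sphere is constant, so $\Phi(p,n,t_+)$
depends only on $P$. We call this function $f(P)$. It is non-negative, and it
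is the only choice compatible with Eq.~(\ref{mean}).

Now fix $p$ and Fourier transform in $\xi$. In terms of $r=\sqrt\rho$ we have
$L=\partial_r^2+r^{-1}\partial_r$, so the first of Eqs.~(\ref{pde}) becomes
Bessel's equation. Its bounded solutions are
$\hat\Phi=c_\pm(k)\,\mathrm J_0(|k|r)$ for $t\gtrless t_0$. The value at $t_+$
identifies $c_+$ as the Fourier transform of $f(P(\xi))$, and continuity at
$t_0$ gives $c_-=c_+$ for almost every $k$. Multiplication by
$\mathrm J_0(|k|r)$ is the Fourier form of the mean over a circle of radius
$r$. This proves Eq.~(\ref{mean}).

\section{Bino vs. gravitino}

The result of Section~\ref{sect:mass} shows that stop events determine $m_X$.
If the only cut is a threshold $p_T>p_c$ on the correctly paired $b$ jet, the
answer can be given in closed form. For any production distribution and any
threshold which leaves events,
\begin{gather}
 \alpha=\frac{m^2}{4\av t^2-3\av{t^2}},\qquad \beta=\alpha\av t,
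 \label{ab}\\
 \lambda=\frac{2\av{\,1-\alpha\,p_T^2+2\,{\bf p}_T\cdot{\bf q}_T/\av t\,}}
              {\av{p_T^2-p_c^2}},
 \label{closed}
\end{gather}
where the averages run over the events which pass the cut. The masses follow
from Eq.~(\ref{masses}) with $\gamma=(\lambda-\alpha)/2$. The cut is sharp,
and it may lie above the peak of the $b$ energy distribution.

Equation~(\ref{ab}) holds because $t$ is uniform on the interval~(\ref{edges})
for each $p$. To derive Eq.~(\ref{closed}), fix $P$, so that $p$ is uniformly
distributed on a sphere of radius $\lambda^{-1/2}$. The projection of a
constant vector $c$ on the tangent plane of this sphere, and its divergence
on the sphere, are
\begin{equation}
 V_c=c-\frac{c\cdot p}{A}P-\Big(\frac{c\cdot P}{A}-\lambda\,c\cdot p\Big)p,
 \qquad
 {\rm div}\,V_c=-2\Big(\frac{c\cdot P}{A}-\lambda\,c\cdot p\Big).
\end{equation}
Put $u=p_T^2$, $\omega={\bf P}_T\cdot{\bf p}_T/A$ and
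$\psi(u)=(u-p_c^2)\,\theta(u-p_c^2)$. Let $c_1,c_2$ be the unit vectors
transverse to the beam, and $p^i$ the corresponding components of $p$. The
field $\sum_i(p^i\psi/u)V_{c_i}$ is Lipschitz, so its divergence averages to
zero:
\begin{equation}
 \av{\,2\psi'(u)\,(1+2\omega-\lambda u)-\lambda\psi(u)\,}=0 .
 \label{div}
\end{equation}
The unknown $P$ enters linearly, through $\omega$. At fixed $P$ and $p$, the
isotropy of the Higgsino decay makes the mean of $q$ proportional to $P-p$.
Contracting with $p$ fixes the coefficient to be $\av t/A$. We may therefore
replace $\omega$ by $\gamma u+{\bf p}_T\cdot{\bf q}_T/\av t$ in
Eq.~(\ref{div}). Averaging over $P$ gives Eq.~(\ref{closed}).

The statistical error can be calculated in a simple case. Take $p_c=0$, and
suppose that $\alpha$ and $\beta$ are known from the edges~(\ref{edges}). For
a large number $\mathcal N$ of chains, the error on $\lambda$ is
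$(\av{w^2}/\mathcal N)^{1/2}/\av u$, where
$w=2-2\alpha u+4{\bf p}_T\cdot{\bf q}_T/\av t-\lambda u$. Separating $w$ into
its mean over the $Z$ direction and the fluctuation around this mean, we find
\begin{equation}
 \av{w^2}=\av{(2+4\omega-3\lambda u)^2}
 +\frac{16}{3}v^2\av{\alpha u+(\omega-\gamma u)^2},
\end{equation}
where $v$ is the $Z$ velocity in the Higgsino rest frame. For ${\bf P}_T=0$ we
have $\omega=0$, $\av{\lambda u}=2/3$ and $\av{\lambda^2u^2}=8/15$, so that
\begin{equation}
 \frac{\delta\lambda}{\lambda}=\frac{3}{2\sqrt{\mathcal N}}
 \left[\frac45+\frac{16}{3}v^2
 \Big(\frac{2\alpha}{3\lambda}+\frac{8\gamma^2}{15\lambda^2}\Big)\right]^{1/2}.
 \label{error}
\end{equation}

As an illustration, take $(M,m_\chi,m_X)=(230.6,\,197.3,\,0)$~GeV from
Ref.~\cite{Asano}. A Bino model with $(280.1,\,246.3,\,100)$~GeV has the same
$\alpha$ and $\beta$, and hence the same $m_{bZ}$ distribution. The values of
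$\lambda/\alpha$ are 1.366 and 1.293, which differ by 5.3\%.
Equation~(\ref{error}) gives $2.1/\sqrt{\mathcal N}$ for the gravitino
spectrum. With the cross section of 18~pb, the luminosity of 20~fb$^{-1}$ and
the branching ratios of Ref.~\cite{Asano}, about $3.9\times10^4$ chains contain
a leptonic $Z$. The difference is then five times the error. This number
refers to an ideal detector and ${\bf P}_T=0$, and is not a forecast for an
experiment.

The closed form also allows us to quantify the effect of the Higgsino mass
splitting. Suppose that the neutralino is emitted isotropically in the rest
frame of the chargino. The $Z$ is then isotropic in that frame, although its
energy $E$ is no longer fixed. The derivation of Eq.~(\ref{closed}) is
unchanged, with $m_\chi$ the chargino mass. In Eq.~(\ref{ab}), $m^2$ is
replaced by $m^2-4\,{\rm Var}\,E$. The relative rapidity of the two Higgsinos
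is at most $\ln(m_{\chi^+}/m_{\chi^0})$. For the masses 197.3 and 193.8~GeV of
Ref.~\cite{Asano}, this confines $E$ to an interval of half-width 1.4~GeV, so
the relative change in $\alpha$ is below $10^{-3}$. The last step, from
$m_\chi$ to $m_X$, does need the splitting. Using the chargino mass in place
of the neutralino mass there raises $m_X^2$ by about $(23~{\rm GeV})^2$.

\section{Summary}

The visible momenta in $\tilde t\to b\chi\to bZX$ obey three families of sum
rules which hold for every stop momentum. The weights are local in phase
space, so that cuts on jets, leptons and missing momentum, and the removal of
wrong pairings, cause no bias. No weight of the $b$ momentum alone has this
property. Under the generic condition~(\ref{cond}), the sum rules in any open
region fix the masses of the stop, the Higgsino and the invisible particle.
Taken over the whole phase space, they characterize the distributions which
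the chain can produce. The massless gravitino assumed in Ref.~\cite{Asano} can
therefore be tested with the stop events themselves.

The derivation used only a scalar parent, a massless first daughter, a massive
second daughter and an isotropic second decay. It applies to any chain with
these properties.

Our statements concern the on-shell chain at the parton level. We have not
included finite widths, the $b$ mass, radiation in the decay, detector
resolution or standard model backgrounds, and we have not revisited the
discovery reach. Since the weights contain second derivatives of $g_0$, narrow
regions will require many events. A comparison of the attainable precision
with that of endpoint methods needs a detector simulation, which we have not
performed.

\appendix

\section{Weight functions of the $b$ momentum}\label{app:one}

We prove the statement at the end of Section~\ref{sect:kin}. Use the variables
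$p^+=p^0+p^3$ and ${\bf a}={\bf p}_T/p^+$. On the support of $w$ we have
$p^+\ge s_0\equiv p_ce^{-\eta_c}$ and $|{\bf a}|\le e^{\eta_c}$.

In the isotropic two-body decay, $p^+$ is uniform on $[0,s]$ with
$s=(1-m_\chi^2/M^2)P^+$. At fixed $p^+$, the vector ${\bf a}$ is uniform on a
circle with center ${\bf P}_T/P^+$ and radius $r$ given by
\begin{equation}
 r^2=\frac{4\,(s-p^+)}{\lambda\,s^2\,p^+}.
\end{equation}
By assumption the average of $w$ vanishes for every $s$ and every center. A
Fourier transformation with respect to the center gives
\begin{equation}
 \int_{s_0}^s dp^+\;\hat w(p^+,{\bf k})\,\mathrm J_0(|{\bf k}|r)=0
 \qquad(s>s_0).
\end{equation}
The Bessel function is entire in $r^2$. The kernel is therefore smooth for
$s\ge p^+\ge s_0$, and it equals one at $p^+=s$. Differentiation in $s$ yields
$|\hat w(s,{\bf k})|\le C\int_{s_0}^s|\hat w|\,dp^+$ almost everywhere on any
bounded interval. Gronwall's inequality gives $\hat w=0$, and hence $w=0$.

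\section{Common eigenfunctions of $L$ and $L'$}\label{app:eigen}

Let $(\alpha,\beta)\neq(\alpha',\beta')$, and suppose that
$L\varphi=L'\varphi=\kappa\varphi$ on an interval, for a complex
$\kappa\ne0$. We show that $\varphi=0$.

If $\beta=\beta'$, then $L-L'=(\alpha'-\alpha)D^2$. Thus $D\varphi$ is
constant, $L\varphi=2D\varphi$ is constant, and
$\kappa^2\varphi=L^2\varphi=0$.

If $\beta\ne\beta'$, we use $\sigma=1/t$. Since $L$ is the radial Laplacian in
$\sqrt\rho$, the two eigenvalue equations give
\begin{equation}
 \varphi=c_1\mathrm I_0(\sqrt{\kappa\rho})+c_2\mathrm K_0(\sqrt{\kappa\rho})
 =c_1'\mathrm I_0(\sqrt{\kappa\rho'})+c_2'\mathrm K_0(\sqrt{\kappa\rho'}).
\end{equation}
The functions $\rho$ and $\rho'$ are different quadratic polynomials in
$\sigma$, with simple roots and the same leading coefficient. Each therefore
has a root which the other lacks. Continue the identity analytically to such a
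root of $\rho$. The term with $c_2$ diverges logarithmically while the others
stay finite, so $c_2=0$. In the same way $c_2'=0$.

The function $\varphi$ is now entire in $\sigma$. It is even about
$\beta/m^2$ and also about $\beta'/m^2$, and so it is periodic with a real
period. As $\sigma\to+\infty$, however, $\mathrm I_0(\sqrt{\kappa\rho})$ tends
to zero if $\kappa$ is real and positive, and is unbounded otherwise. A nonzero
continuous periodic function does neither. Hence $c_1=0$ and $\varphi=0$.

\end{document}
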